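\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\renewcommand{\qedsymbol}{$\boxtimes$}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Mm}{\mathcal M}
\newcommand{\X}{\overline X}
\newcommand{\la}{\lambda}
\newcommand{\ls}{\lessapprox}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Global solutions for nonlinear Schr\"odinger equations with random Hermite data: arbitrary eigenbases and optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Poiret constructed, with positive probability, global scattering solutions of the cubic Schr\"odinger equation on $\R^3$ whose data are random series of tensor Hermite functions of regularity $\sigma>0$. We remove the tensor assumption and determine how far $\sigma$ can be lowered, in every dimension $d\ge2$ and for every odd power $p\geq 3$. For an arbitrary eigenbasis the threshold is $\max(s_c-1,\frac{s_c-1}3)$, where $s_c$ is the scaling index. For the tensor basis it is $-\frac{p+3}{6(p-1)}$, whatever the dimension. In Poiret's case $d=p=3$ these numbers are $-\frac16$ and $-\frac12$. Above the thresholds the whole Picard series converges, and the nonlinear part of the solution is smoother than the datum. At and below them the corresponding estimate is false.
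\end{abstract}

We consider, for $d\ge2$, $K\in\{-1,1\}$ and an odd integer $p\ge3$, the problem
\begin{equation}\tag{NLS}\label{NLS}
i\partial_t\tilde u+\Delta\tilde u=K|\tilde u|^{p-1}\tilde u,\qquad \tilde u(0)=f,\qquad (t,x)\in\R\times\R^d .
\end{equation}
Its deterministic theory in $H^s$ is governed by $s_c=\frac d2-\frac2{p-1}$ (see \cite{Tao}).

\smallskip
\noindent -- For $s>s_c$ it is locally well posed. When $d=p=3$ and $K=1$, Su and Zhao \cite{SZ} have recently obtained global existence and scattering in this whole range.

\noindent -- For $s=s_c$, small data give global solutions which scatter.

\noindent -- For $s<s_c$ it is ill posed \cite{CCT}.

\smallskip
Since the work of Burq and Tzvetkov \cite{BT1}, one way to go below $s_c$ has been to randomize an eigenfunction expansion of the datum. We use the eigenfunctions of the harmonic oscillator, and measure the regularity $\sigma$ in the associated Sobolev scale. Thomann \cite{Tho} gained a quarter of a derivative in this setting, locally in time. Poiret \cite{Poi} proved global existence and scattering with positive probability for $d=p=3$, the tensor basis and $0<\sigma<\frac12$. In his theorem the nonlinear part of the solution gains almost half a derivative. He also sketched an extension to $\sigma>s_c-\frac12$ for other $(d,p)$. Burq, Poiret and Thomann \cite{BPT} give the cubic theorem in the same range, and treat $p\ge5$ for any eigenbasis at $\sigma=\frac{d-1}2$.

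More is known when the coefficients are evenly spread inside each eigenspace. Under that condition, Poiret, Robert and Thomann \cite{PRT} reach $\sigma=0$ for all $(d,p)$. Burq, Koch, Tzvetkov and Visciglia \cite{BKTV} obtain probability one for the defocusing cubic equation when $d\le4$, with $\sigma\ge-\frac14$ if $d=3$.

Here the coefficients are arbitrary, as in \cite{Poi}. Our ranges compare with those of \cite{Poi} as follows.
\[
\begin{array}{l|c|c|c}
 & d=p=3 & d=3,\ p=5 & \text{general }(d,p)\\ \hline
\text{tensor basis, \cite{Poi}} & \sigma>0 & \sigma>1/2 & \sigma>s_c-1/2\\
\text{any eigenbasis, Theorem \ref{thmA}} & \sigma>-1/6 & \sigma>0 & \sigma>\max(s_c-1,(s_c-1)/3)\\
\text{tensor basis, Theorem \ref{thmT}} & \sigma>-1/2 & \sigma>-1/3 & \sigma>-(p+3)/(6p-6)
\end{array}
\]
Both thresholds are optimal in the sense of Theorem \ref{thmO}. Global existence with probability one for large defocusing data is not proved here.

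In general the nonlinear part of the solution is itself supercritical, so it cannot be found by a fixed point above $s_c$. We use two other ingredients.

\smallskip
\noindent -- A multilinear estimate for eigenfunctions (Section 3). In the tensor case it bounds the $\ell^1$ norm of the Hermite coefficients of a product. It gives a deterministic theory in spaces of $\ell^1$ type (Section 4).

\noindent -- An induction over the trees of the Picard series, which passes from $\ell^1$ data to random $\ell^2$ data (Section 5).

\smallskip
The series is summed in Section 6 and the theorems are proved in Section 7. Several ideas are borrowed. The lens transform is used as in \cite{BTT,Poi}. Expansions of high order for rough data appear in \cite{Chr,BOP}. Conditioning on low frequencies while expanding in the high ones comes from Bringmann \cite{Bri} and Deng, Nahmod and Yue \cite{DNY}. The norm $B$ below is a variant of Kato smoothness \cite{Kato}, and the reduction to random signs is that of \cite{BT2}.

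\section{Introduction and notation}

Let $H=-\Delta+|x|^2$. Its eigenvalues are the integers $\la^2\in d+2\mathbb N$. We write $\Ee_\la$ for the eigenspace and $P_\la$ for the orthogonal projector on it, and call $\la$ the frequency. An \emph{eigenbasis} is an orthonormal basis $(h_n)$ of $L^2(\R^d)$ with $h_n\in\Ee_{\la_n}$. Let $e_k$ be the normalized Hermite functions on $\R$, and $\mu_k=\sqrt{2k+1}$. The \emph{tensor basis} is
\[
h_n(x)=e_{n_1}(x_1)\cdots e_{n_d}(x_d),\qquad \la_n^2=\mu_{n_1}^2+\dots+\mu_{n_d}^2,\qquad n\in\mathbb N^d .
\]
For $\sigma\in\R$, the space $\Hh^\sigma$ consists of the tempered distributions $u_0=\sum c_nh_n$ with $\|u_0\|_{\Hh^\sigma}^2=\sum\la_n^{2\sigma}|c_n|^2<\infty$. It embeds in $H^\sigma$ when $\sigma\ge0$. Given independent random variables $g_n$, put
\[
u_0^\omega=\sum_n c_ng_n(\omega)h_n .
\]

\begin{dfn}\label{good}
A datum $f$ is \emph{$s$-good} if \eqref{NLS} has a solution $\tilde u\in L^p_{loc}(\R\times\R^d)$ with the following properties.

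a) The remainder $e^{-it\Delta}\tilde u(t)-f$ is continuous from $\R$ to $\Hh^s$, and has limits $L_\pm$ in $\Hh^s$ as $t\to\pm\infty$.

b) The smooth solutions with data $\sum_{\la<2^J}P_\la f$ are global. As $J\to\infty$ they tend to $\tilde u$ in $L^p_{loc}$, and their remainders tend to that of $\tilde u$ in $L^\infty(\R,\Hh^s)$.
\end{dfn}

Property b) determines $\tilde u$, and Proposition \ref{uniq} gives a further uniqueness statement. For $s\ge0$, property a) implies $\|\tilde u(t)-e^{it\Delta}(f+L_\pm)\|_{H^s}\to0$, which is the scattering statement of \cite{Poi}. Set
\[
\sigma_A=\max\Big(s_c-1,\frac{s_c-1}3\Big),\qquad \sigma_T=-\frac{p+3}{6(p-1)} .
\]
In the first two theorems the $g_n$ are standard complex Gaussian variables.

\begin{thm}\label{thmA}
Let $\sigma>\sigma_A$. There are $s>\sigma$ and $C,c>0$ such that, for every eigenbasis and every $u_0\in\Hh^\sigma$:

i) $u_0^\omega$ is $s$-good with positive probability;

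ii) conditionally on $\|u_0^\omega\|_{\Hh^\sigma}\le\delta$, this probability is at least $1-Ce^{-c/\delta^2}$;

iii) almost surely, a solution exists on some interval $[-t_\omega,t_\omega]$, and has there the continuity and approximation properties of Definition \ref{good}.

\noindent For $d=p=3$, any $s<\sigma+\min(\frac12,2\sigma+\frac13)$ is allowed.
\end{thm}

\begin{thm}\label{thmT}
For the tensor basis, i), ii) and iii) hold whenever
\[
\sigma>\sigma_T\qquad\text{and}\qquad s<\sigma+\min\big(1,(p-1)(\sigma-\sigma_T)\big).
\]
\end{thm}

Both follow from a quantitative result for Bernoulli variables.

\begin{thm}\label{thmB}
Let the basis and $(\sigma,s)$ be as in Theorem \ref{thmA} or Theorem \ref{thmT}, and let the $g_n$ be uniform on $\{-1,1\}$. There are $C,c>0$ such that, if $A\ge1$ and $A\|u_0\|_{\Hh^\sigma}\le c$, then with probability at least $1-Ce^{-cA^2}$ the datum $u_0^\omega$ is $s$-good and
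\begin{equation}\label{main}
\sup_{t\in\R}\|e^{-it\Delta}\tilde u(t)-u_0^\omega\|_{\Hh^s}\le C\big(A\|u_0\|_{\Hh^\sigma}\big)^p .
\end{equation}
\end{thm}

\begin{thm}\label{thmO}
i) If the conclusion of Theorem \ref{thmB} holds for the tensor basis and some $(\sigma,s)\in\R^2$, then $s\le\sigma+\min(1,(p-1)(\sigma-\sigma_T))$.

ii) There is an eigenbasis for which that conclusion forces $s\le\sigma+(p-1)(\sigma-\sigma_A)$.

iii) For the tensor basis and Gaussian $g_n$, there is $u_0\in\bigcap_{\sigma<-1/2}\Hh^\sigma$ such that almost surely $u_0^\omega\notin L^1_{loc}$.
\end{thm}

So at either threshold \eqref{main} fails for every $s>\sigma$, and below it \eqref{main} fails even for $s=\sigma$. This does not exclude solutions of a non-perturbative nature. For $p=3$ and the tensor basis, however, iii) shows that below the threshold the datum need not be a function.

\section{Preliminary results}

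\subsection{The lens transform and Bourgain spaces}

Let $I=[-\frac\pi4,\frac\pi4]$ and $t'=\frac12\arctan 2t$. The formula
\[
\tilde u(t,x)=(1+4t^2)^{-d/4}\,u\Big(t',\frac{x}{\sqrt{1+4t^2}}\Big)\,e^{i|x|^2t/(1+4t^2)}
\]
satisfies $e^{-it\Delta}\tilde u(t)=e^{it'H}u(t')$, and turns \eqref{NLS} into
\begin{equation}\tag{NLSH}\label{NLSH}
i\partial_tu-Hu=\varkappa(t)|u|^{p-1}u,\qquad \varkappa(t)=K(\cos2t)^{\frac d2(p-1)-2}
\end{equation}
(see \cite{BPT,BKTV}). Here $\varkappa$ is a trigonometric polynomial.

The Strichartz estimates read $\|e^{-itH}f\|_{L^q(I,L^{\tilde q})}\le C\|f\|_2$ for $\frac2q+\frac d{\tilde q}=\frac d2$ and $q>2$. We denote by $\X^{s,b}$ the Hilbert space with norm $\|e^{itH}u\|_{H^b(I,\Hh^s)}$. For $b>\frac12$ its elements are integrable superpositions of functions $e^{i\zeta t}e^{-itH}f$. Hence they lie in $C(I,\Hh^s)$ and inherit the space-time bounds of free solutions.

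\subsection{Properties of the eigenfunctions of the harmonic oscillator}

The classical bounds on Hermite functions \cite[Section 1.5]{Tha} are
\begin{equation}\label{herm}
|e_k(x)|\le C\big(\mu_k^{2/3}+|\mu_k^2-x^2|\big)^{-1/4},\qquad |e_k(x)|\le Ce^{-cx^2}\ \text{ if }|x|\ge2\mu_k .
\end{equation}
They imply
\begin{equation}\label{herm2}
|e_k|\le C\mu_k^{-1/6},\qquad |e_k(x)|\le C\mu_k^{-1/2}\jb x^{1/3},\qquad \|e_k\|_{p+1}^{p+1}\le C\mu_k^{-\frac{p+3}6}\log(2\mu_k).
\end{equation}
The asymptotics of $e_k$ near $\mu_k$ and near $0$ \cite[Section 8.22]{Sze} give
\begin{equation}\label{lower}
\|e_k\|_{p+1}^{p+1}\ge c\mu_k^{-\frac{p+3}6},\qquad \int_{-1}^1e_k^2\ge c\mu_k^{-1}.
\end{equation}
Let $\varphi_y(x)=e^{-(x-y)^2/2}$. By the generating function of the $e_k$, the quantity $|\widehat{\varphi_ye_k}(\xi)|^2$ is a constant times $e^{-\zeta}\zeta^k/k!$, where $\zeta=(y^2+\xi^2)/2$. Since $e^{-\zeta}\zeta^k/k!\le e^{-(\sqrt\zeta-\sqrt k)^2}$, we get
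\begin{equation}\label{gabor}
|\widehat{\varphi_ye_k}(\xi)|\le C\exp\big(-c(\sqrt{y^2+\xi^2}-\mu_k)^2\big).
\end{equation}

\begin{lem}\label{prod}
Let $\beta>0$ and $\nu=\min_{0\le i\le p}\mu_{k_i}$. Then
$\int_\R\prod_{i=0}^p|e_{k_i}|\le C_\beta\,\nu^{\frac p3+\beta}\prod_{i=0}^p\mu_{k_i}^{-1/2}$.
\end{lem}

\begin{proof}
Each factor has norm at most $C\mu_{k_i}^{-1/2}\nu^{(p/3+\beta)/(p+1)}$ in $L^{p+1}(|x|\le2\nu)$. This follows from \eqref{herm} and $p\ge3$ if $\mu_{k_i}\ge4\nu$, and from the last bound of \eqref{herm2} otherwise. H\"older's inequality then treats $|x|\le2\nu$. For $|x|>2\nu$, use the Gaussian decay of the factor of lowest frequency, and the second bound of \eqref{herm2} for the others.
\end{proof}

For general eigenfunctions we use the results of Koch and Tataru \cite[Theorem 3, its corollary, and the examples of the last section]{KT}.

\begin{prop}\label{KT}
Put $\delta(q)=d(\frac12-\frac1q)-1$. For $\phi\in\Ee_\la$ with $\|\phi\|_2=1$,
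\[
\|\phi\|_q\le C\la^{\max(\delta(q),\delta(q)/3)}\ \text{ if }q>\tfrac{2(d+3)}{d+1},\qquad
\|\phi\|_{L^q(|x|\le\la/2)}\le C\la^{\delta(q)}\ \text{ if }q\ge\tfrac{2(d+1)}{d-1}.
\]
The exponent in the first bound cannot be lowered.
\end{prop}

The first bound applies to $q=p+1$, where it reads $\|\phi\|_{p+1}^{p+1}\le C\la^{(p-1)\sigma_A}$. For the same $\phi$ we also have
\begin{equation}\label{basic}
\|x^{\alpha}\partial^{\beta}\phi\|_{L^2\cap L^\infty}\le C_{\alpha\beta}\la^{|\alpha|+|\beta|+d},\qquad \|\phi\|_{L^2(|x|\le R)}\le C(R/\la)^{1/2}.
\end{equation}
The first bound is standard. For the second, split the tensor expansion of $\phi$ into $d$ parts according to the largest index, say $n_1$. The factors in $(x_2,\dots,x_d)$ are orthonormal, because $n_2,\dots,n_d$ determine $n_1$. Finally $\int_{-R}^Re_{n_1}^2\le CR/\la$ by \eqref{herm}.

\subsection{Polynomials in random signs}

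\begin{lem}\label{chaos}
Let $\varepsilon_n$ be finitely many independent uniform signs, and let $a_n\ge0$ satisfy $\sum a_n^2\le1$. For each $k\geq 1$ there are weights $\pi_{\mathbf n}\ge0$, indexed by $\mathbf n=(n_1,\dots,n_k)$ and of sum at most $1$, with the following property. For $q\ge2$ and any vectors $F_{\mathbf n}$ in a Hilbert space,
\[
\Big\|\sum_{\mathbf n}\prod_{i=1}^k(\varepsilon_{n_i}a_{n_i})F_{\mathbf n}\Big\|_{L^q(\Omega)}\le(2kq)^{k/2}\Big(\sum_{\mathbf n}\pi_{\mathbf n}\|F_{\mathbf n}\|^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Call the sum $F$. Bonami's inequality \cite{Bon} for polynomials of degree at most $k$, with Minkowski's inequality, gives $\|F\|_{L^q}\le q^{k/2}\|F\|_{L^2}$. Let $a_{\mathbf n}=\prod a_{n_i}$, let $O(\mathbf n)$ be the set of indices occurring an odd number of times in $\mathbf n$, and let $m_O=\sum_{O(\mathbf n)=O}a_{\mathbf n}$. By orthogonality of the Walsh functions and the Cauchy--Schwarz inequality,
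\[
\mathbb E\|F\|^2\le\sum_{\mathbf n}m_{O(\mathbf n)}a_{\mathbf n}\|F_{\mathbf n}\|^2 .
\]
These weights have sum $\sum_Om_O^2=\mathbb E(\sum a_n\varepsilon_n)^{2k}\le(2k)^k$.
\end{proof}

\section{The multilinear estimate for the harmonic oscillator}

We treat two cases in parallel, each with a threshold $\sigma_*$ and a norm $[\,\cdot\,]$ on $\Ee_\la$.

\smallskip
\noindent\textbf{Case A} (any eigenbasis): $\sigma_*=\sigma_A$ and $[\phi]=\|\phi\|_2$.

\noindent\textbf{Case T} (tensor basis): $\sigma_*=\sigma_T$ and
\[
\Big[\sum_{\la_n=\la}c_nh_n\Big]=\la^\theta\sum_{\la_n=\la}|c_n|\prod_{j=1}^d\mu_{n_j}^{-\theta},\qquad \theta=\frac{p-3}{6(p-1)} .
\]
Note that $0\le\theta<\frac16$ and $\sigma_T=-\theta-\frac1{p-1}\ge-\frac12$. The operators $x_j\mp\partial_j$ shift the eigenvalue by $\pm2$, and in both cases
\begin{equation}\label{norm}
[h_n]\le C,\quad [\bar\phi]=[\phi],\quad c\la^{-d}\|\phi\|_2\le[\phi]\le C\la^d\|\phi\|_2,\quad [(x_j\mp\partial_j)\phi]\le C\la[\phi].
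\end{equation}

\begin{prop}\label{multi}
There is a continuous function $\gamma>0$ on $(\sigma_*,\infty)$ with the following property. Let $s'\ge s>\sigma_*$ and $\gamma_0<\gamma(s)$. For $\phi_i\in\Ee_{\la_i}$, the function $\phi=P_\la(\phi_1\cdots\phi_p)$ satisfies
\[
[\phi]+\|\phi\|_2\le C\la^{-s'-\gamma_0}\prod_{i=1}^p\la_i^{s'}[\phi_i].
\]
In Case T, $\gamma(s)=\min(1,(p-1)(s-\sigma_T))$. In Case A with $d=p=3$, $\gamma(s)=\min(\frac12,2s+\frac13)$.
\end{prop}

\begin{prop}\label{kato}
For $s>\sigma_*$ and $\phi\in\Ee_\la$,
\[
\int_I\int_{\R^d}|\phi|^{p-1}|e^{-itH}f|^2\le C(\la^s[\phi])^{p-1}\|f\|_2^2,\qquad \|\jb x^{-d}\phi\|_p\le C\la^s[\phi].
\]
\end{prop}

We begin with a reduction of Proposition \ref{multi}. Assume $[\phi_i]=1$ and $\la_1\ge\dots\ge\la_p$. Let $\rho=\la_1^\eta$ with $\eta>0$ small. We write $X\ls Y$ for $X\le C_\eta\rho^CY$, where the exponent $C$ does not depend on $\eta$. A quantity is \emph{negligible} if it is $O(\la_1^{-N})$ for every $N$.

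By \eqref{basic}, $\|\phi\|_2\le\la^{-2j}\|H^j(\phi_1\cdots\phi_p)\|_2\le C_j\la_1^C(\la_1/\la)^{2j}$ for all $j$. This settles the case $\la>\rho\la_1$. For $\la\le\rho\la_1$ it suffices to show that, for every $s>\sigma_*$,
\begin{equation}\label{red}
[\phi]+\|\phi\|_2\ls\la^{-s-\gamma(s)}\prod_i\la_i^s .
\end{equation}
Indeed, apply \eqref{red} at $s-\beta$ with $\beta>0$ small, and use $1\ls(\la_1/\la)^{s'-s}$. This gives the proposition with $\gamma_0=\gamma(s-\beta)-\beta$ and a spare factor $\la_1^{-\beta}$, which absorbs the powers of $\rho$ if $\eta$ is small.

\subsection{Arbitrary eigenfunctions}

By orthogonality in time on $[-\frac\pi2,\frac\pi2]$, the first bound of Proposition \ref{kato} follows from
\begin{equation}\label{kato2}
\int|\phi|^{p-1}|\chi|^2\le C\la^{(p-1)s}\qquad\text{for all normalized }\phi\in\Ee_\la,\ \chi\in\Ee_{\la'} .
\end{equation}

\noindent\textbf{The case $s_c\ge1$.} Here $d\ge3$ and $s>0$. Let $\beta=\min(\frac1{d+3},\frac{p-1}2(s-\sigma_A))$. Define $q_1,q_2$ by $\delta(q_1)=-\beta$ and $\frac2{q_1}+\frac{p-1}{q_2}=1$. Then $q_1>\frac{2(d+3)}{d+1}$, $q_2\ge p$, and
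\[
0<\delta(q_2)=\sigma_A+\frac{2\beta}{p-1}\le s .
\]
Test $\phi_1\cdots\phi_p$ against a normalized element of $\Ee_\la$. Put this element and $\phi_1$ in $L^{q_1}$, and the other factors in $L^{q_2}$. Proposition \ref{KT} bounds the result by $C\la^{-\beta/3}\prod_{i\ge2}\la_i^s$. Since $\la\ls\la_1$, this is \eqref{red} with $\gamma(s)=\beta/3$. The same H\"older inequality gives \eqref{kato2}. The $L^{q_2}$ bound gives the weighted $L^p$ bound.

\medskip
\noindent\textbf{The case $s_c<1$.} Here $d=2$ or $d=p=3$. Let $\alpha=-\sigma_A$ and $\alpha'=\frac{p-1}{p+1}\alpha$. We claim that for some $\tau\in(\alpha,\frac38]$, every normalized $\chi\in\Ee_\la$ satisfies
\begin{equation}\label{loc}
\|\chi\|_{L^{p+1}(|x|\le R)}\le CR^{-\alpha'}(R/\la)^\tau\qquad(R\ge1).
\end{equation}
For $R\ge\la/2$ this follows from $\|\chi\|_{p+1}\le C\la^{-\alpha'}$. Let $R<\la/2$. If $(d,p)\ne(2,3)$, the second bound of Proposition \ref{KT} gives \eqref{loc} with $\tau=-\delta(p+1)=3\alpha'$. This is $\frac14$ when $d=p=3$, and $\frac2{p+1}$ when $d=2$. If $(d,p)=(2,3)$, interpolate that bound at $q=6$ with the local $L^2$ bound in \eqref{basic}. One finds $CR^{1/8}\la^{-3/8}$, so $\tau=\frac38$ works.

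Again test $\phi_1\cdots\phi_p$ against a normalized element of $\Ee_\la$, and let $\nu=\min(\la,\la_p)$. By \eqref{basic}, the factor of frequency $\nu$ is negligible on $|x|\ge\rho\nu$. H\"older's inequality and \eqref{loc} therefore give
\begin{align*}
\|P_\la(\phi_1\cdots\phi_p)\|_2&\ls\nu^{-(p-1)\alpha}\Big(\frac\nu\la\Big)^{2\tau}\Big(\frac\la{\la_1}\Big)^\tau\prod_{i\ge2}\Big(\frac\nu{\la_i}\Big)^\tau\\
&\ls\nu^{-(p-1)(s+\alpha)}\Big(\frac\nu\la\Big)^{2\tau}\la^{-s}\prod_i\la_i^s .
\end{align*}
In the second line we lowered the last $p$ exponents from $\tau$ to $-s$. This is \eqref{red} with $\gamma(s)=\min(2\tau,(p-1)(s+\alpha))$.

If $\la'\ge\la$, then \eqref{kato2} follows from the global $L^{p+1}$ bound. If $\la'<\la$, the same localization, with $\rho=\la^\eta$, bounds the integral by $C\rho^C\la'^{-(p-1)\alpha}(\la'/\la)^{(p-1)\tau}\le C\rho^C\la^{-(p-1)\alpha}$. The weighted $L^p$ bound follows by summing \eqref{loc} over dyadic $R$. This proves both propositions in Case A.

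\subsection{Products of Hermite functions in dimension one}

From now until the end of this section, $\tau=\frac12-\theta=\frac p{3(p-1)}$.

\begin{lem}\label{oneD}
Let $M_i=\mu_{k_i}\le\la_1$ for $1\le i\le p$, and let $1\le R\le\rho\la_1$. For $R\le\mu_m<2R$ set $a(m)=\int e_{k_1}\cdots e_{k_p}e_m$. Then
\[
\|a\|_{\ell^1}\ls R^\theta\Gamma,\qquad \|a\|_{\ell^\infty}\ls R^{\theta-1}\Gamma,\qquad\text{where }\ \Gamma=\prod_{i=1}^pM_i^{-\theta}\min(1,R/M_i)^\tau .
\]
\end{lem}

\begin{proof}
Order $M_1\ge\dots\ge M_p$. Put $F=\prod e_{k_i}$, $\Pi=\prod_{i=1}^pM_i^{-1/2}$, $\nu=\min(M_p,2R)$ and $M_0=\mu_m$. We have
\[
a(m)=c\int_\R a_y(m)\,dy,\qquad a_y(m)=\int\varphi_y^{p+1}Fe_m .
\]
Call $(y,m)$ \emph{admissible} if there are reals $\xi_0,\dots,\xi_p$ of sum zero with
\[
\big|\sqrt{y^2+\xi_i^2}-M_i\big|\le\rho\qquad(0\le i\le p).
\]
Write $a_y(m)$ as a convolution of $p+1$ Fourier transforms. By \eqref{gabor}, the total contribution of the other pairs is negligible. Admissibility forces $|y|\le\nu+\rho$ and $R\ls M_1$, so we may assume the latter. Since $(p-1)\tau=p/3$, we then have
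\[
R^{1/2}\nu^{p/3}\Pi=R^\theta\prod_{i=1}^pM_i^{-\theta}\cdot\Big(\frac R{M_1}\Big)^\tau\prod_{i\ge2}\Big(\frac\nu{M_i}\Big)^\tau\ls R^\theta\Gamma .
\]
The $\ell^\infty$ bound thus follows from Lemma \ref{prod}. It remains to prove $\|a\|_{\ell^1}\ls R^{1/2}\nu^{p/3}\Pi$.

\emph{Counting.} Fix $y$ with $|y|\le\nu+\rho$, and put $\bar y=\min(|y|,\nu-1)$. For $i\ge1$ define
\[
G_i=(M_i^2-\bar y^2)^{1/2},\qquad \Delta_i=M_i/G_i,\qquad \Delta=(1-\bar y^2/\nu^2)^{-1/2}.
\]
Then $M_i^{1/2}\le G_i\le G_1$, $\Delta_i\le G_i$, and $1\le\Delta_i\le\Delta\le\nu^{1/2}$. If $(y,m)$ is admissible, then $|\xi_i^2-G_i^2|\ls M_i$, hence $||\xi_i|-G_i|\ls\Delta_i$. So $\xi_0$ lies in one of $2^p$ intervals of length $\ls\Delta$, and $|\xi_0|\ls\min(R,G_1)$. Moreover $|2m+1-y^2-\xi_0^2|\ls R$. The number of admissible $m$ is therefore
\[
\ls R+\Delta\min(R,G_1)\le CR\Delta/\Delta_1 .
\]
For the last inequality, note that $\Delta_1\le2$ if $M_1\ge4R$, and $G_1\le4R/\Delta_1$ otherwise.

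\emph{Size.} By \eqref{herm},
\[
\|\varphi_ye_{k_1}\|_2^2\le CM_1^{-1/2}\jb{M_1-|y|}^{-1/2}\ls\Delta_1/M_1 .
\]
Also $\|\varphi_ye_{k_i}\|_\infty\ls M_i^{-1/2}\Phi(y)$. Here we may take $\Phi=\Delta^{1/2}$ for $|y|\le\nu-2\rho$, by \eqref{herm} on $|x-y|\le\rho$, and $\Phi=\nu^{1/3}$ otherwise, by \eqref{herm2}.

The Cauchy--Schwarz and Bessel inequalities now give
\[
\sum_{m\text{ admissible}}|a_y(m)|\ls(R\Delta/\Delta_1)^{1/2}\|\varphi_y^pF\|_2\ls R^{1/2}\Pi\,\Delta^{1/2}\Phi^{p-1}.
\]
The integral of $\Delta^{1/2}\Phi^{p-1}=\Delta^{p/2}$ over $|y|\le\nu-2\rho$ is at most $C\nu^{\max(1,p/4)}$. Over the remaining set, of length at most $6\rho$, the integral is $\ls\nu^{\frac14+\frac{p-1}3}$. Both are $\ls\nu^{p/3}$.
\end{proof}

\subsection{Tensor eigenfunctions}

By the triangle inequality it suffices to prove \eqref{red} for $\phi_i=h_{n^i}/[h_{n^i}]$. The coefficient of $\prod_ih_{n^i}$ on $h_m$ is $\prod_ja_j(m_j)$, where each $a_j$ is a one-dimensional integral as above. Split the set $\{m:\la_m=\la\}$ into $\ls1$ dyadic boxes $R_j\le\mu_{m_j}<2R_j$. In each box some $R_{j_0}$ is comparable to $\la$, and $m_{j_0}$ is determined by the other coordinates.

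Apply Lemma \ref{oneD} in each coordinate, and call $\Gamma_j$ the corresponding value of $\Gamma$. In the coordinate $j_0$ use the $\ell^\infty$ bound. In the others use the $\ell^1$ bound to estimate $[\,\cdot\,]$. To estimate the $L^2$ norm use instead the interpolated bound $\|a_j\|_{\ell^2}\ls R_j^{\theta-1/2}\Gamma_j\le\Gamma_j$. The box contributes $\ls\la^{\theta-1}\prod_j\Gamma_j$ to either norm. We have $R_j\le\la$, and each $n^i$ has a coordinate of frequency comparable to $\la_i$. Dividing by $\prod_i[h_{n^i}]$, we obtain
\[
[\phi]+\|\phi\|_2\ls\la^{\theta-1}\prod_{i=1}^p\la_i^{-\theta}\min(1,\la/\la_i)^\tau .
\]
If $\sigma_T<s\le-\theta$, then $0\le-s-\theta\le\tau$. Bounding each $\min(1,\la/\la_i)^\tau$ by $(\la/\la_i)^{-s-\theta}$ gives \eqref{red} with $\gamma(s)=(p-1)(s-\sigma_T)$. If $s>-\theta$, the bound $\la\ls\la_1$ gives \eqref{red} with $\gamma(s)=1$.

For Proposition \ref{kato} we may take $\phi=h_n$, with $n_1$ the largest index. By \eqref{herm2} and $\theta<\frac16$, we have $|h_n(x)|\le C[h_n]\,|e_{n_1}(x_1)|$. The weighted $L^p$ bound follows from \eqref{herm2}. Next, expand $f$ in the functions $e_m(x_1)$. Orthogonality in time and Lemma \ref{prod} give, for every $\beta>0$,
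\[
\int_I\int|e_{n_1}(x_1)|^{p-1}|e^{-itH}f|^2\le\pi\|f\|_2^2\sup_m\int|e_{n_1}|^{p-1}e_m^2\le C_\beta\la^{-\frac{p+3}6+\beta}\|f\|_2^2 .
\]
This proves both propositions in Case T.

\section{Estimates for the Duhamel operator}

The two cases are now treated together. Fix $\sigma>\sigma_*$ and $s\in(\sigma,\sigma+\gamma(\sigma))$. Choose $\epsilon\in(0,\frac12]$ so small that
\[
\sigma_0:=\sigma-3\epsilon>\sigma_*\qquad\text{and}\qquad\gamma_0:=s-\sigma_0<\gamma(\sigma_0).
\]
Define
\[
\Nn(u_1,\dots,u_p)(t)=-i\int_0^te^{-i(t-t')H}\varkappa(t')\,(u_1\bar u_2u_3\cdots\bar u_{p-1}u_p)(t')\,dt' .
\]

\begin{dfn}
An \emph{atom} is a function $e^{ikt}\phi(x)$ on $I\times\R^d$, with $k\in\mathbb Z$ and $\phi\in\Ee_\la$. The space $\Aa^{s'}$ consists of the sums of atoms, normed by the infimum of $\sum\la^{s'}[\phi]$ over all such representations. The norm $A(I)$ is defined in the same way for scalar functions of $t$.
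\end{dfn}

\begin{prop}\label{alg}
There is $b>\frac12$ such that, for all $s'\ge\sigma_0$,
\[
\|\Nn(u_1,\dots,u_p)\|_{\Aa^{s'+\gamma_0}}+\|\Nn(u_1,\dots,u_p)\|_{\X^{s'+\gamma_0,b}}\le C_{s'}\prod_i\|u_i\|_{\Aa^{s'}} .
\]
\end{prop}

\begin{proof}
We may take the $u_i$ to be atoms and $\varkappa$ to be one exponential. For some integer $k$, the component of $\Nn$ in $\Ee_\la$ is then
\[
-ie^{-it\la^2}m_{\la^2-k}(t)\,P_\la(\phi_1\bar\phi_2\cdots\phi_p),\qquad m_l(t)=\int_0^te^{ilt'}dt' .
\]
We have $\|m_l\|_{A(I)}\le C\jb l^{-1}$ and $\|m_l\|_{H^b(I)}\le C\jb l^{b-1}$. Apply Proposition \ref{multi} with $\gamma_0+2\beta$ in place of $\gamma_0$, where $\beta>0$ is small. It remains to note that $\sum_\la\la^{-2\beta}\jb{\la^2-k}^{-1}$ and $\sum_\la\la^{-4\beta}\jb{\la^2-k}^{2b-2}$ are bounded uniformly in $k$ if $b<\frac12+\beta$.
\end{proof}

For $r\in(2,3]$ let
\[
\|V\|_B=\max\Big(\sup_{\|f\|_2\le1}\big\||V|^{\frac{p-1}2}e^{-itH}f\big\|_{L^r(I,L^2)}^{\frac2{p-1}},\ \|\jb x^{-d}V\|_{L^p(I\times\R^d)}\Big).
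\]
This is a supremum of weighted mixed Lebesgue norms with exponents at least $2$. So it is a norm, it increases with $|V|$, and
\begin{equation}\label{convex}
\Big\|\Big(\sum|V_i|^2\Big)^{1/2}\Big\|_B^2\le\sum\|V_i\|_B^2 .
\end{equation}
We fix $r$ close to $2$, and then $q_0<\infty$ large, so that
\begin{equation}\label{emb}
\|V\|_B\le C\|V\|_{\Aa^{\sigma_0}},\qquad \|V\|_B\le C\|V\|_{L^{q_0}(I\times\R^d)} .
\end{equation}
For the first embedding, apply Proposition \ref{kato} at an index in $(\sigma_*,\sigma_0)$, and interpolate in time with the $L^\infty_tL^2_x$ bound given by \eqref{basic}. The second follows from the H\"older and Strichartz inequalities.

A \emph{chain} of length $m$ is a real-linear operator $\Cc=\Cc_m\circ\dots\circ\Cc_1$, where $\Cc_iu$ is $\Nn$ with $u$ in one slot and fixed functions in the other slots. These fixed functions are the \emph{side entries} of the chain.

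\begin{prop}\label{chain}
There is $C_0\ge1$ such that, for a chain of length $m\ge1$ with side entries $V_i$ and an atom $u=e^{ikt}\phi$,
\[
\|\Cc u\|_{\Aa^{-2d-1}}\le C_0^m\|\phi\|_2\prod_i\|V_i\|_B .
\]
\end{prop}

\begin{proof}
Call \emph{weights} the functions $W=|V|^{(p-1)/2}$ with $\|V\|_B\le1$. The maps $f\mapsto We^{-itH}f$ have norm at most $1$ from $L^2$ to $L^rL^2$. Compose one of them with the adjoint of another. Since $r'<r$, the Christ--Kiselev lemma \cite{CK} gives, for any two weights,
\begin{equation}\label{ret}
\Big\|W'\int_0^te^{-i(t-t')H}(WG)(t')\,dt'\Big\|_{L^rL^2}\le C\|G\|_{L^{r'}L^2}.
\end{equation}
Put $S(u)=\sup_W\|Wu\|_{L^rL^2}$, so that $S(e^{ikt}\phi)\le\|\phi\|_2$. Normalize $\|V_i\|_B=1$. The product of $p-1$ side entries is at most $CW^2$ for some weight $W$. The forcing term of $\Cc_iu$ therefore has the form $WG$ with $|G|\le CW|u|$, and \eqref{ret} gives $S(\Cc_iu)\le CS(u)$.

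The function $e^{it\la_n^2}\jb{\Cc_iu,h_n}$ vanishes at $0$. Its derivative is bounded by $\|Wh_n\|_2\|G\|_2$, whose norm in $L^{r/2}(I)$ is at most $CS(u)$. Since $r/2>1$, the Hausdorff--Young inequality gives $\|\jb{\Cc_iu,h_n}\|_{A(I)}\le CS(u)$. Apply this to the last factor of the chain, and use $\sum\la_n^{-2d-1}<\infty$.
\end{proof}

\begin{lem}\label{bern}
Let $\Xi$ be obtained by iterating $\Nn$ on $N$ entries $u_i\in\Aa^{\sigma_0}$, all with frequencies at most $M$. For every integer $j\ge1$,
\[
\|H^j\Xi\|_{\Aa^{\sigma_0}}\le C^N\big(CNM\sqrt j\big)^{2j}\prod_i\|u_i\|_{\Aa^{\sigma_0}} .
\]
\end{lem}

\begin{proof}
The operators $Z_k^\pm=e^{\mp2it}(x_k\mp\partial_k)$ commute with $i\partial_t-H$, and
\[
Z_k^\pm(u_1\bar u_2u_3\cdots)=(Z_k^\pm u_1)\bar u_2u_3\cdots-u_1\overline{Z_k^\mp u_2}\,u_3\cdots+\cdots .
\]
Hence $\Nn$ obeys the same Leibniz rule. Since $H=\frac12\sum_k(Z_k^+Z_k^-+Z_k^-Z_k^+)$, the function $H^j\Xi$ is a sum of at most $(CN)^{2j}$ expressions like $\Xi$, in which $2j$ operators $Z$ in total act on the entries. The frequencies stay below $(M^2+4j)^{1/2}$. By \eqref{norm}, each operator thus costs a factor $CM\sqrt j$. Proposition \ref{alg} concludes the proof.
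\end{proof}

\section{Estimation of the random Picard terms}

Let $\|u_0\|_{\Hh^\sigma}=1$ and let $g_n=\varepsilon_n$ be uniform signs. Write
\[
e^{-itH}u_0^\omega=\sum_{j\ge1}z_j,\qquad z_j=\sum_{2^{j-1}\le\la_n<2^j}\varepsilon_na_ny_n,\qquad a_n=\la_n^\sigma|c_n| .
\]
Here $\sum a_n^2=1$, and the $y_n$ are deterministic atoms with $\|y_n\|_{\Aa^{\sigma_0}}\le C\la_n^{-3\epsilon}$.

A \emph{tree} $T$ is a finite ordered rooted tree in which each internal vertex has $p$ children and each leaf carries an integer label $j\ge1$. A subtree is a vertex with all its descendants. We write $|T|$ for the number of leaves, $v(T)\le2|T|$ for the number of vertices, $J(T)$ for the largest label, and $w(T)$ for the sum of the labels. There are at most $2^{Cw}$ trees with $w(T)=w$.

Put $\Xi_T=z_j$ if $T$ is a leaf with label $j$. Put $\Xi_T=\Nn(\Xi_{T_1},\dots,\Xi_{T_p})$ if $T_1,\dots,T_p$ are the subtrees at the children of the root. Let $\|\cdot\|_*$ stand for $\|\cdot\|_B$ when $T$ is a leaf, and for $\|\cdot\|_B+\|\cdot\|_{\X^{s,b}}$ otherwise. For every $s'$ and every choice of signs, Proposition \ref{alg} gives the crude bound
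\begin{equation}\label{crude}
\|\Xi_T\|_{\Aa^{s'}}+\|\Xi_T\|_*\le2^{C_{s'}w(T)} .
\end{equation}
For $a\in(0,1)$, $A\ge1$ and $D\ge C_0+1$, set
\[
\psi(w)=\epsilon(w+w^a),\qquad Q(T)=D^{v(T)}A^{|T|}2^{-\psi(w(T))} .
\]
The function $\psi$ is subadditive, and $\psi(w)\le2\epsilon w\le w$ for $w\ge1$.

\begin{thm}\label{trees}
There are $a,D,C,c$ such that, for every $A\ge1$, with probability at least $1-Ce^{-cA^2}$ one has $\|\Xi_T\|_*\le Q(T)$ for all trees $T$.
\end{thm}

The proof is by induction on $T$. If $J(T)$ is not much smaller than $w(T)$, we use the randomness of the leaves with large labels. Otherwise we use Proposition \ref{chain}, and the concave term $w^a$ pays for the loss. In the three lemmas below, \emph{the constants do not depend on $a$, $A$ or $D$}.

\subsection{Chains with side entries of low frequency}

Let $L\ge2$. A tree $T$ is \emph{$L$-small} if $w(T)\le L$, $2^{J(T)}\le L$, and $\|\Xi_{T'}\|_B\le Q(T')$ for all its subtrees $T'$, including $T$. A chain is $L$-small if its side entries are $\Xi_{T_i}$, where the $T_i$ are $L$-small and $\sum w(T_i)\le L$. For such a chain of length $m\ge0$, put $Q(\Cc)=C_0^m\prod Q(T_i)$. Note that $Q(\Cc)\ge2^{-L}$.

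\begin{lem}\label{small}
Let $s'\ge\sigma_0$. There is $C=C(s')$ such that, for $L$-small chains and trees,
\begin{align}
\|\Cc u\|_{\Aa^{s'}}&\le L^CQ(\Cc)\|u\|_{\Aa^C},\label{sa}\\
\|\Xi_T\|_{\Aa^{s'}}&\le L^CQ(T),\label{sb}\\
\|\Cc u\|_{\Aa^{\sigma_0}}&\le L^CQ(\Cc)\|u\|_{\Aa^{\sigma_0}}.\label{sc}
\end{align}
\end{lem}

\begin{proof}
For \eqref{sa} we may assume $m\ge1$ and $u=e^{ikt}\phi$, with $\phi\in\Ee_\la$ and $[\phi]=1$. Then $\Cc u$ is an iterated expression in at most $L+1$ entries. Their frequencies are at most $L\la$, and the product of their $\Aa^{\sigma_0}$ norms is at most $2^{CL}\la^{\sigma_0}$. Apply Lemma \ref{bern} with $j=\lceil L+s'-\sigma_0\rceil$. Let $R=C'L^3\la$, with $C'$ large depending on $s'$. The part of $\Cc u$ with frequencies above $R$ has $\Aa^{s'}$ norm at most
\[
R^{s'-\sigma_0-2j}\,2^{CL}\la^{\sigma_0}\big(CL^2\la\sqrt j\big)^{2j}\le R^{s'-\sigma_0}\la^{\sigma_0}2^{-L}\le R^{s'-\sigma_0}\la^{\sigma_0}Q(\Cc).
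\]
By Proposition \ref{chain}, the other part has norm at most $R^{s'+2d+1}Q(\Cc)\|\phi\|_2$. This proves \eqref{sa}.

For \eqref{sb}, follow the path from any leaf to the root, so that $\Xi_T=\Cc z_j$. Subadditivity of $\psi$ and $D\ge C_0$ give $Q(\Cc)\le2^{\psi(j)}Q(T)\le LQ(T)$. Now apply \eqref{sa}, and bound $z_j$ by \eqref{crude}.

For \eqref{sc}, fix an integer $m_0$ such that $\sigma_0+m_0\gamma_0$ exceeds the constant in \eqref{sa} for $s'=\sigma_0$. Estimate the first $\min(m,m_0)$ factors of the chain by Proposition \ref{alg} and \eqref{sb}. Each gains $\gamma_0$ derivatives and loses a fixed power of $L$. Apply \eqref{sa} to the remaining factors, if there are any.
\end{proof}

\subsection{Cutting a tree}

Let $0\le l<J(T)$. Call a leaf \emph{high} if its label exceeds $l$. Let $k=k(l)\ge1$ be the number of high leaves, and $w_{>l}$ the sum of their labels. Expanding the high leaves gives
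\[
\Xi_T=\sum_{\mathbf n}\prod_{i=1}^k(\varepsilon_{n_i}a_{n_i})\,\Xi_{T,\mathbf n},
\]
where $\Xi_{T,\mathbf n}$ has the atom $y_{n_i}$ at the $i$-th high leaf. The functions $\Xi_{T,\mathbf n}$ depend only on the signs in the blocks $j\le l$. Put $\Mm(T,l)=\max_{\mathbf n}\|\Xi_{T,\mathbf n}\|_*$.

\begin{lem}\label{event}
With probability at least $1-Ce^{-cA^2}$, all $T$ and $l$ satisfy
\[
\|\Xi_T\|_*\le4(2Aw)^k\Mm(T,l)+2^{-w},\qquad w=w(T).
\]
\end{lem}

\begin{proof}
We may assume that $A$ is large. Fix $T$ and $l$, and condition on the signs in the blocks $j\le l$. Use Lemma \ref{chaos} with $q=A^2w$, so that $(2kq)^{k/2}\le\Theta:=(2Aw)^k$. If $T$ is not a leaf, Markov's inequality gives $\|\Xi_T\|_{\X^{s,b}}\le2\Theta\Mm$ outside an event of probability $2^{-q}$.

Let $U=(\sum\pi_{\mathbf n}|\Xi_{T,\mathbf n}|^2)^{1/2}$. By \eqref{convex}, $\|U\|_B\le\Mm$. By the scalar case of Lemma \ref{chaos}, each point $(t,x)$ belongs to $E=\{|\Xi_T|>2\Theta U\}$ with probability at most $2^{-q}$. By \eqref{crude} and \eqref{basic}, $|\Xi_T|\le2^{Cw}\jb x^{-d}$. Hence
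\[
\mathbb E\|1_E\Xi_T\|_{L^{q_0}}^{q_0}\le2^{Cw-q}.
\]
By \eqref{emb}, we get $\|1_E\Xi_T\|_B\le2^{-w}$ outside an event of probability $2^{C'w-q}$. When this bound holds, $\|\Xi_T\|_B\le2\Theta\Mm+2^{-w}$.

A tree has at most $w$ possible sets of high leaves. The total exceptional probability is therefore at most $\sum_{w\ge1}2^{(C-A^2)w}\le Ce^{-cA^2}$.
\end{proof}

The \emph{skeleton} of $(T,l)$ is the union of the paths from the high leaves to the root. Let $v_0\ge1$ be its number of vertices. The rest of $T$ is a disjoint union of maximal subtrees $T'$ with no high leaf.

\begin{lem}\label{skel}
There is $C_1$ with the following property. Suppose that all proper subtrees of $T$ satisfy the bound of Theorem \ref{trees}, and that $\log_2(2w(T))\le l<J(T)$. Then
\[
\Mm(T,l)\le2^{C_1kl}\,C_0^{v_0}\,2^{-3\epsilon w_{>l}}\prod_{T'}Q(T').
\]
\end{lem}

\begin{proof}
If $T$ is a leaf, use \eqref{emb}. Otherwise, mark the root and the vertices which have at least two children in the skeleton. There are at most $k$ marked vertices. The other internal vertices of the skeleton form at most $2k$ chains. These chains and the trees $T'$ are $2^l$-small.

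Estimate $\Xi_{T,\mathbf n}$ in $\Aa^{\sigma_0}$, going from the high leaves to the root. A high leaf with label $j$ contributes $C2^{-3\epsilon j}$. On a chain use \eqref{sc}. At a marked vertex use Proposition \ref{alg}, together with \eqref{sb} for its children outside the skeleton. A factor $2^{Cl}$ is lost at most $Ck$ times. At the root, Proposition \ref{alg} and \eqref{emb} give the norm $\|\cdot\|_*$.
\end{proof}

\subsection{Proof of Theorem \ref{trees}}

Put $c_1=\epsilon/(C_1+3)$ and fix $a\in(\frac1{1+c_1},1)$. We work on the event of Lemma \ref{event}. Assume the result for all proper subtrees of $T$, and write $w=w(T)$, $J=J(T)$ and $l_0=\log_2(2w)$.

\medskip
\noindent\textbf{First case: some $l\in[l_0,J)$ satisfies $k(l)\,l\le c_1w_{>l}$.} We have $4(2w)^k\le2^{3kl}$. Lemmas \ref{event} and \ref{skel} give
\[
\|\Xi_T\|_*\le A^kC_0^{v_0}2^{-2\epsilon w_{>l}}\prod_{T'}Q(T')+2^{-w}.
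\]
Since $\psi(w)\le2\epsilon w_{>l}+\sum_{T'}\psi(w(T'))$, the right side is at most
\[
\big((C_0/D)^{v_0}+1/D\big)Q(T)\le Q(T).
\]

\noindent\textbf{Second case: there is no such $l$.} Let $\Phi(l)=\sum(j-l)_+$, the sum being over the labels of the leaves. Then $\Phi'=-k$ almost everywhere, and $\Phi(l)\le w_{>l}$. Hence $l^{c_1}\Phi(l)$ is nonincreasing on $[l_0,J)$. If $J\ge2l_0$, comparing its values at $J/2$ and $l_0$ gives $(J/2)^{1+c_1}\le l_0^{c_1}w$. In any event,
\begin{equation}\label{Jsmall}
J\le2l_0\,w^{1/(1+c_1)}=o(w^a)\qquad(w\to\infty).
\end{equation}
In particular $T$ is not a leaf if $w$ is large.

Start from the root and always move to a child whose subtree has the largest sum of labels. This writes $\Xi_T=\Cc z_j$. The side trees have label sums $w_i\le w/2$, with $\sum w_i\ge w-J$. Therefore
\[
\sum_i\psi(w_i)\ge\epsilon(w-J)\big(1+(w/2)^{a-1}\big)\ge\psi(w)+\epsilon(2^{1-a}-1)w^a-J .
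\]
The chain is $L$-small for $L=w2^J$. Apply \eqref{sc} to all its factors except the last, and Proposition \ref{alg} with \eqref{sb} to the last one. With \eqref{crude} for $z_j$, we obtain
\[
\|\Xi_T\|_*\le L^CQ(\Cc)\le(w2^J)^{C+1}\,2^{-\epsilon(2^{1-a}-1)w^a}Q(T).
\]
By \eqref{Jsmall} this is at most $Q(T)$ for $w\ge w_0$, where $w_0$ does not depend on $A$ or $D$. For $w<w_0$ the result follows from \eqref{crude}, provided $D$ is chosen large enough. \qed

\section{Global solutions for the equation \eqref{NLS}}

For $f\in\Hh^\sigma$, let $\Xi_T(f)$ be the tree terms built on the dyadic blocks of $e^{-itH}f$. Let $\mathcal G$ be the set of those $f$ for which
\[
\sum_T\|\Xi_T(f)\|_*<\infty,\qquad \sum_{J(T)\le J}\|\Xi_T(f)\|_{\Aa^{s'}}<\infty\quad\text{for all integers }J,s' .
\]
This is a Borel set, because each term depends continuously on finitely many coefficients of $f$.

\begin{prop}\label{sum}
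Every $f\in\mathcal G$ is $s$-good, and its remainder is bounded in $\Hh^s$ by $C\sum_{|T|>1}\|\Xi_T(f)\|_*$.
\end{prop}

\begin{proof}
The series $u_J=\sum_{J(T)\le J}\Xi_T(f)$ converges absolutely in every $\Aa^{s'}$. By Proposition \ref{alg} it satisfies
\[
u_J=e^{-itH}\sum_{\la<2^J}P_\la f+\Nn(u_J,\dots,u_J).
\]
So it is the smooth solution of \eqref{NLSH} on $I$ with the truncated datum. As $J\to\infty$, it converges in $B$ to $u=\sum_T\Xi_T(f)$, hence also in $L^p_{loc}$. Thus $u$ solves \eqref{NLSH} in the sense of distributions. The nonlinear parts converge in $\X^{s,b}\subset C(I,\Hh^s)$. The lens transform gives a) and b), and $L_\pm$ are the values of $e^{itH}u(t)-f$ at $t=\pm\frac\pi4$.
\end{proof}

\begin{prop}\label{uniq}
Let $u$ be as above. If $u+v$ solves \eqref{NLSH} with the same datum, and $v\in\X^{s_1,b_1}$ for some $s_1>s_c$ and $b_1>\frac12$, then $v=0$.
\end{prop}

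\begin{proof}
Moving $r$ closer to $2$ only enlarges $B$. So we may assume, by the Strichartz and Sobolev inequalities, that $v\in L^{r(p-1)/2}(I,L^\infty)$. Then \eqref{ret} holds, with some constant, for $W=W'=(|u|+|v|)^{(p-1)/2}$. Moreover $Wv\in L^rL^2$, since $v\in\X^{0,b_1}$. The forcing term of $v$ is bounded by $CW^2|v|$. On $[-t_0,t_0]$ we get
\[
\|Wv\|_{L^rL^2}\le C\|Wv\|_{L^{r'}L^2}\le Ct_0^{1-2/r}\|Wv\|_{L^rL^2}.
\]
So $v=0$ there if $t_0$ is small. Finitely many such steps cover $I$.
\end{proof}

In particular, when $s>s_c$ the solution is unique in $e^{-itH}f+\X^{s,b}$.

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{thmB}}

We may assume $s>\sigma$. Let $\delta=\|u_0\|_{\Hh^\sigma}$ and apply Theorem \ref{trees} to $u_0/\delta$. With probability at least $1-Ce^{-cA^2}$,
\[
\|\Xi_T(u_0^\omega)\|_*\le(D^2A\delta)^{|T|}2^{-\epsilon w(T)}\qquad\text{for all }T .
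\]
By \eqref{sb}, the same bound holds in $\Aa^{s'}$ with an extra factor $(w(T)2^{J(T)})^{C(s')}$. Moreover $\sum_{|T|=N}2^{-\epsilon w(T)/2}\le C^N$. If $A\delta$ is small, it follows that $u_0^\omega\in\mathcal G$, and that the trees with $|T|>1$ contribute at most $C(A\delta)^p$. Proposition \ref{sum} concludes the proof. \qed

\subsection{Proof of Theorems \ref{thmA} and \ref{thmT}}

The Gaussian sequence $(g_n)$ has the same law as $(\varepsilon_ng_n)$, where the $\varepsilon_n$ are independent signs. These signs do not change $\|u_0^\omega\|_{\Hh^\sigma}$. Condition on $(g_n)$ and apply the preceding proof with $A=c/\delta$. This gives
\[
P\big(u_0^\omega\notin\mathcal G\ \big|\ \|u_0^\omega\|_{\Hh^\sigma}\le\delta\big)\le Ce^{-c/\delta^2}.
\]
The conditioning event has positive probability. Indeed, a far enough tail of the series has norm at most $\delta/2$ with probability at least $\frac12$. The finitely many other terms are independent of this tail, and are small with positive probability. This proves ii) and i).

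For iii), let $0<t_0<\frac\pi4$. Replace $\varkappa$ by $\chi\varkappa$, where $\chi=t_0^{-\beta'}1_{[-t_0,t_0]}$ and $\beta'>0$ is small. We check that Section 4 holds uniformly in $t_0$. The Fourier coefficients of $\chi$ are $O(\jb j^{\beta'-1})$. So the functions $\int_0^t\chi(t')e^{ilt'}dt'$ have norm $O(\jb l^{2\beta'-1})$ in $A(I)$ and $O(\jb l^{b-1})$ in $H^b(I)$. This suffices for Proposition \ref{alg} if $2\beta'<\beta$. Also $\chi$ is bounded in $L^{1/\beta'}$, which suffices for Proposition \ref{chain} if $\beta'<1-\frac2r$. Lemma \ref{bern} is unchanged.

Hence ii) holds for the modified equation, with constants independent of $t_0$. Apply it to the datum $t_0^{\beta'/(p-1)}u_0^\omega$, and multiply the solution by $t_0^{-\beta'/(p-1)}$. We obtain a solution of \eqref{NLSH} on $[-t_0,t_0]$ with datum $u_0^\omega$ and the required properties. The probability of success tends to $1$ as $t_0\to0$. \qed

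\subsection{Proof of Theorem \ref{thmO}}

Assume the conclusion of Theorem \ref{thmB}, and fix $A$ such that the probability there exceeds $\frac34$. Let $f$ have at most two nonzero coefficients. Each choice of the two signs has probability $\frac14$, so \eqref{main} holds for the datum $\delta f$ itself when $\delta$ is small. By Proposition \ref{alg}, the solution of \eqref{NLSH} is
\[
\delta z+\delta^p\Nn(z,\dots,z)+O(\delta^{2p-1}),\qquad z=e^{-itH}f,
\]
in any fixed $\Aa^{s'}$. Letting $\delta\to0$ gives
\begin{equation}\label{first}
\|\Nn(z,\dots,z)(\pi/4)\|_{\Hh^s}\le C\|f\|_{\Hh^\sigma}^p .
\end{equation}

Take $f=h_n$. The coefficient of $\Nn(z,\dots,z)(\pi/4)$ on $h_n$ has modulus $|\int_0^{\pi/4}\varkappa|\,\|h_n\|_{p+1}^{p+1}$. Thus $\|h_n\|_{p+1}^{p+1}\le C\la_n^{p\sigma-s}$. For the tensor functions with $n=(k,0,\dots,0)$, the left side is at least $c\la_n^{(p-1)\sigma_T}$ by \eqref{lower}. Hence $s\le\sigma+(p-1)(\sigma-\sigma_T)$. For ii), choose a basis containing, in each eigenspace, a unit vector of maximal $L^{p+1}$ norm. The same inequality and the sharpness statement of Proposition \ref{KT} give the result.

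To finish i), take $f=h_0+y\la_n^{-\sigma}h_n$, with $n=(k,0,\dots,0)$, $k\geq1$ and $0\le y\le1$. By \eqref{first}, the coefficient on $h_n$ is a polynomial in $y$ of degree $p$, bounded by $C\la_n^{-s}$. Its linear coefficient is then also $O(\la_n^{-s})$. The modulus of this coefficient is
\[
\la_n^{-\sigma}\int h_0^{p-1}h_n^2\,dx\ \Big|\int_0^{\pi/4}\varkappa(t)\Big(\frac{p+1}2+\frac{p-1}2e^{2it(\la_n^2-d)}\Big)dt\Big|\ge c\la_n^{-\sigma-1},
\]
by \eqref{lower} and because $\varkappa$ has a fixed sign. Hence $s\le\sigma+1$.

For iii), let $c_n=\mu_k^{-1/2}$ for $n=(k,0,\dots,0)$, and $c_n=0$ otherwise. Then $u_0\in\Hh^\sigma$ for all $\sigma<-\frac12$. Mehler's formula reads
\[
\sum_ke^{-t\mu_k^2}e_k(x)^2=(2\pi\sinh2t)^{-1/2}e^{-x^2\tanh t}.
\]
Integrating it against $t^{-1/2}dt$ shows that $\sum|c_n|^2h_n(x)^2=\infty$ for every $x$.

Let $(\chi_j)$ be a sequence of compactly supported mollifiers. Suppose that $u_0^\omega\in L^1_{loc}$ with positive probability. Then the Gaussian seminorm $\sup_j\|\chi_j*u_0^\omega\|_{L^1(|x|\le1)}$ is finite with positive probability, so it is integrable by Fernique's theorem \cite{Fer}. But for every $x$,
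\[
\mathbb E|\chi_j*u_0^\omega(x)|=c\Big(\sum_n|c_n|^2|\chi_j*h_n(x)|^2\Big)^{1/2}\longrightarrow\infty\qquad(j\to\infty).
\]
Fatou's lemma gives a contradiction. \qed

\end{document}
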